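\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\K}{\mathbb K}
\newcommand{\X}{\mathsf X}\newcommand{\Y}{\mathsf Y}\newcommand{\W}{\mathsf W}
\newcommand{\Fo}{\mathsf F}\newcommand{\A}{\mathfrak A}
\newcommand{\G}{\mathcal G}\newcommand{\R}{\mathcal R}\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}\newcommand{\LL}{\mathcal L}
\newcommand{\gP}{\mathscr P}\newcommand{\gS}{\mathscr S}
\newcommand{\gU}{\mathscr U}\newcommand{\gH}{\mathscr H}
\DeclareMathOperator{\id}{id}\DeclareMathOperator{\pr}{pr}
\let\tilde\widetilde
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
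\numberwithin{equation}{section}

\begin{document}
\title{Flow equivalence, follower germs and $\mathrm C^*$-algebras of shift spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For arbitrary shift spaces $\X$ and $\Y$, we determine when the pairs $(\OO_\X\otimes\K,C(\X)\otimes c_0)$ and $(\OO_\Y\otimes\K,C(\Y)\otimes c_0)$ are isomorphic. This happens exactly when $\X$ and $\Y$ are related by flow equivalences and one further move, which lengthens runs of a letter, in a way that matches the germs of follower sets. The result extends and corrects a theorem of Brix and Carlsen on sofic shifts. We characterize the irreducible sofic flow classes on which the pair is an invariant, classify the pairs of minimal shifts with finitely many left special points, and find infinitely many mixing sofic flow classes with a common pair.
\end{abstract}

\maketitle

\section*{Introduction}

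Flow equivalent irreducible shifts of finite type have Cuntz--Krieger algebras which are stably isomorphic in a diagonal-preserving way \cite{CK}. Matsumoto and Matui \cite{MM} proved the converse, and Carlsen, Eilers, Ortega and Restorff \cite{CEOR} removed irreducibility.

For a general shift space $\X$, the algebra $\OO_\X$ of \cite{Ca} has two distinguished commutative subalgebras $C(\X)\subseteq\D_\X$. Brix and Carlsen \cite{BC} studied what we call the \emph{stable pair} $(\OO_\X\otimes\K,C(\X)\otimes c_0)$. Their main theorem \cite[Theorem 8.11]{BC} asserts that two sofic shifts with effective groupoids are flow equivalent if and only if their stable pairs are isomorphic. For other shifts they impose cohomological conditions on the isomorphism. Sturmian shifts were later treated by Brix \cite{Br}.

We determine what the stable pair classifies, for all shift spaces and with no condition on the isomorphism. The answer is not flow equivalence: both implications of \cite[Theorem 8.11]{BC} fail, even for mixing sofic shifts with condition~(I). Exactly two phenomena are responsible. First, the pair allows time changes which are continuous only on the spectrum of $\D_\X$. We call the resulting maps \emph{constructible flow equivalences}. Second, the pair remembers the germs of the follower sets of $\X$, which a two-sided conjugacy can change.

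\begin{thmA}[Theorems \ref{main} and \ref{shear}]
Two shift spaces have isomorphic stable pairs if and only if there is a constructible flow equivalence between them which matches their follower germs. Up to similarity, every constructible flow equivalence is composed of two flow equivalences and one \emph{shear}, a move which only lengthens runs of a letter.
\end{thmA}

This tells us when the statement of Brix and Carlsen does hold. Below, $\gP(\X)$ is the set of germs which persist along arbitrarily long orbit segments, and $\gU(\X)$ is the set of germs of finite unions of follower sets.

\begin{thmB}[Theorems \ref{cut}, \ref{PU}, \ref{sofic} and Example \ref{ex:infinite}]
Let $\X$ and $\Y$ be shift spaces.
\begin{enumerate}
\item[(i)] If every eventually periodic cut point of $\X$ is periodic and has finite multiplicity, then isomorphism of the stable pairs implies flow equivalence.
\item[(ii)] If $\gP(\X)=\gU(\X)$, then flow equivalence implies isomorphism of the stable pairs. For irreducible sofic $\X$, this condition is also necessary for the implication to hold for all $\Y$.
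\item[(iii)] A sofic flow class gives only finitely many stable pairs, whereas one stable pair can come from infinitely many mixing sofic flow classes.
\end{enumerate}
\end{thmB}

Both (i) and (ii) apply to the even shift, whose groupoid is not effective, and to all nonsofic $\beta$-shifts. For minimal shifts with finitely many left special points, the pair records precisely the flow together with the order in which asymptotic orbits merge (Theorem~\ref{trees}). We do not claim that the hypothesis in (i) is necessary.

Our counterexamples can be traced to two steps in \cite{BC}. The map $\psi$ in the proof of Theorem 7.5 there is a homeomorphism only if the underlying sliding block code is open. In the proof of Theorem 6.10, a continuous function on the cover which is constant on the fibres over aperiodic points need not descend to $\X$. We use neither result.

Section~\ref{s:basic} introduces the main notions. Section~\ref{s:orient} shows that expansiveness forces an equivalence of groupoids to respect time, and Section~\ref{s:main} contains the classification. Sections~\ref{s:shear} and~\ref{s:germs} study the two phenomena in turn, and Section~\ref{s:ex} gives examples. The passage from codes to flow equivalences and the correction at isolated periodic points follow ideas of \cite{CEOR}. The rearrangement in Proposition~\ref{straight} is a one-sided variant of an argument of Belinskaya and Boyle, see \cite{BT}, and shears are analogous to the skewing of asymptotically periodic orbits found in \cite{BT}.

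\section{Preliminaries}

\subsection{Symbolic dynamics}
Let $\N=\{0,1,\dots\}$. A \emph{shift space} is a nonempty closed set $\X\subseteq\A^\N$, with $\A$ finite, such that $\sigma(\X)=\X$. It corresponds to a two-sided subshift $\Lambda_\X$, and we write $\X\sim\Y$ if $\Lambda_\X$ and $\Lambda_\Y$ are flow equivalent. A word $w$ has a cylinder $Z(w)$ and a \emph{follower set} $\Fo(w)=\{x\mid wx\in\X\}$. We put $d^{(k)}=\sum_{i<k}d\circ\sigma^i$. If $k$ is a function, $\sigma^k$ means $x\mapsto\sigma^{k(x)}x$. See \cite{LM} for background.

A \emph{flow line} is an orbit in $\Lambda_\X$, or in its suspension. It is determined by its set of \emph{tails} $\mathrm x_{[k,\infty)}\in\X$. A \emph{cross section} is a clopen set $C\subseteq\X$ met by every forward orbit. Its return map is surjective and positively expansive, so it is a shift space $\X_C$. By compactness, any open set met by every forward orbit contains a cross section.

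A map is \emph{open at $x$} if it sends neighborhoods of $x$ to neighborhoods of the image of $x$. If $g_1,g_2$ are continuous and locally injective and $g_2g_1$ is open at $x$, then $g_1$ is open at $x$ and $g_2$ is open at $g_1x$.

\subsection{The cover and the groupoid}
A subset of $\X$ is \emph{constructible} if it lies in the Boolean algebra generated by the sets $C(\mu,\nu)=\{\nu z\in\X\mid\mu z\in\X\}$. This is the least Boolean algebra which contains the clopen sets and is closed under images and preimages by $\sigma$. Its Stone space is the cover $\tilde\X$ of \cite[Section 2]{BC}, and $\D_\X=C(\tilde\X)$.

We regard $\X$ as a dense subset of $\tilde\X$, although topological terms for $\X$ always refer to its own topology. A constructible set $A$ has clopen closure $\tilde A\subseteq\tilde\X$. An integer-valued function is \emph{constructible} if it extends continuously to $\tilde\X$. The identity extends to a continuous map $\pi\colon\tilde\X\to\X$. The shift extends to a local homeomorphism, injective on each $\tilde Z(a)$, with $\sigma^{-1}(\X)=\X$. A sofic shift has finitely many follower sets. Its cover is the left Krieger cover, so the fibres of $\pi$ have bounded size.

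We have $\OO_\X=\mathrm C^*(\G_\X)$ and $\OO_\X\otimes\K=\mathrm C^*(\G_\X\times\R)$, where $\R=\N\times\N$ and
\[
\G_\X=\{(t,i-j,t')\in\tilde\X\times\Z\times\tilde\X\mid\sigma^it=\sigma^jt'\}.
\]
Such an arrow $\gamma$ has range $r\gamma=t$, source $s\gamma=t'$ and \emph{degree} $i-j$. Its \emph{length} $|\gamma|$ is the least possible $i+j$. Length is subadditive and bounded on compact sets. The arrows $(t,k,\sigma^kt)$, $k\in\N$, are \emph{positive}. A homomorphism from $\G_\X$ may be prescribed freely on the arrows $(t,1,\sigma t)$. By \cite[Proposition 2.10]{BC}, condition~(I) holds if and only if $\tilde\X$ has no isolated points, and then $\G_\X$ is effective.

\section{Basic constructions}\label{s:basic}

\subsection{Equivalences}
Continuous homomorphisms $\Theta_1,\Theta_2\colon\G_\X\to\G_\Y$ are \emph{similar} if $\Theta_1(\gamma)\eta(s\gamma)=\eta(r\gamma)\Theta_2(\gamma)$ for a continuous map $\eta\colon\tilde\X\to\G_\Y$.

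\begin{definition}
A continuous homomorphism $\Theta\colon\G_\X\to\G_\Y$ is an \emph{equivalence} if there is a continuous homomorphism $\Theta'\colon\G_\Y\to\G_\X$, called an inverse, such that $\Theta'\Theta$ and $\Theta\Theta'$ are similar to the identities, and the unit maps $f,f'$ restrict to continuous locally injective maps $\X\to\Y$ and $\Y\to\X$. Let $d(t)$ be the degree of $\Theta(t,1,\sigma t)$. We call $\Theta$ \emph{oriented} if $d^{(k)}\to\infty$ uniformly.
\end{definition}

Let $\eta,\eta'$ be the similarities from the identities to $\Theta'\Theta$ and $\Theta\Theta'$. If $L$ bounds the lengths of the arrows $\Theta(t,1,\sigma t)$, then
\begin{equation}\label{eq:L}
\sigma^af(t)=\sigma^{a-d(t)}f(\sigma t)\qquad(a\ge L).
\end{equation}
Hence $x\in E_{d(x)}$, where $E_e=\{x\in\X\mid\sigma^Lf(x)=\sigma^{L-e}f(\sigma x)\}$ for $|e|\le L$. These sets are closed.

\begin{lemma}\label{basic}
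Let $\Theta$ be an equivalence.
\begin{enumerate}
\item[(i)] $\Theta$ is fully faithful, and $|\gamma|\le K(|\Theta\gamma|+1)$ for a constant $K$.
\item[(ii)] $f\colon\tilde\X\to\tilde\Y$ is a local homeomorphism with $\pi f=f\pi$ and $f^{-1}(\Y)=\X$. It preserves constructibility under images and preimages. If it is injective on a constructible set $A$, it is injective on $\tilde A$.
\item[(iii)] On $\X$, the function $d$ has finitely many discontinuities, all eventually periodic.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): $\Theta$ is an equivalence of categories, and $\gamma=\eta(r\gamma)\,\Theta'\Theta(\gamma)\,\eta(s\gamma)^{-1}$.

(ii): The maps $f'f=s\eta$ and $ff'=s\eta'$ are local homeomorphisms, hence so is $f$. Density gives $\pi f=f\pi$. If $ft\in\Y$, then $f'ft\in\X$ lies in the orbit of $t$, so $t\in\X$. Thus $f(A)=f(\tilde A)\cap\Y$. If disjoint open subsets of $\tilde A$ have overlapping images, the overlap contains a point of $\Y$, so $f$ is not injective on $A$.

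(iii): A discontinuity $x$ lies in two sets $E_e$. So $f(\sigma x)$ lies in the finite set of points $y$ with $\sigma^iy=\sigma^jy$ for some $i<j\le2L$. The map $f\sigma$ is finite-to-one, and $\Theta$ is bijective on isotropy groups.
\end{proof}

\subsection{Constructible flow equivalences}

\begin{definition}
A \emph{code} $(\phi,n)$ consists of a continuous map $\phi\colon\X\to\Y$ and a constructible \emph{exponent} $n\colon\X\to\N$ with $\phi(\sigma x)=\sigma^{n(x)}\phi(x)$. It is a \emph{constructible flow equivalence} if there are a code $(\phi',n')$ from $\Y$ to $\X$ and constructible functions $\ell\colon\X\to\N$, $\ell'\colon\Y\to\N$ such that $\phi,\phi'$ are locally injective,
\begin{equation}\label{eq:inv}
\phi'\phi=\sigma^\ell,\qquad n'^{(n(x))}(\phi x)=1+\ell(\sigma x)-\ell(x),
\end{equation}
and the same holds with primed and unprimed data exchanged. It is \emph{continuous} if $n,n',\ell,\ell'$ are continuous.
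\end{definition}

For example, the inclusion $\X_C\to\X$ with the return time as exponent is a continuous flow equivalence, inverted by the first entry map. Since $\sigma^\ell$ is always continuous, $\ell$ has finitely many discontinuities, all eventually periodic, as in Lemma~\ref{basic}(iii).

A code defines a homomorphism $\Theta\colon\G_\X|_\X\to\G_\Y|_\Y$ by $\Theta(x,1,\sigma x)=(\phi x,n(x),\phi\sigma x)$.

\begin{lemma}[Lifting lemma]\label{lift}
\begin{enumerate}
\item[(i)] Suppose that $\Theta$ is fully faithful, that $|\gamma|$ is bounded in terms of $|\Theta\gamma|$, and that $\Y=\bigcup_{j\le J}\sigma^j\phi(\X)$ for some $J$. Then $\phi$ pulls back constructible sets to constructible sets.
\item[(ii)] Every constructible flow equivalence satisfies these hypotheses and extends to an oriented equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): We have $\phi x\in C(\mu,\nu)$ if and only if there are $j\le J$ and an arrow $\gamma=(x',k,x)$ such that $\Theta\gamma$ has degree $j+|\mu|-|\nu|$ and
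\[
\phi x\in Z(\nu),\qquad\sigma^j\phi x'\in Z(\mu),\qquad\sigma^{j+|\mu|}\phi x'=\sigma^{|\nu|}\phi x .
\]
Such a $\gamma$ has bounded length, so $\gamma=(\alpha z,|\alpha|-|\beta|,\beta z)$ with $(\alpha,\beta)$ in a finite list. Fix $\alpha,\beta,j$. The degree $n^{(|\alpha|)}(\alpha z)-n^{(|\beta|)}(\beta z)$ is a constructible function of $x=\beta z\in C(\alpha,\beta)$. Where it has the required value, the two sides of the last equation agree beyond a fixed coordinate. There the displayed conditions are relatively clopen.

(ii): By \eqref{eq:inv}, $\eta(x)=(x,\ell(x),\phi'\phi x)$ is a natural transformation of bounded length from the identity to $\Theta'\Theta$, and likewise for $\eta'$. This gives the first two hypotheses. The third holds with $J=\max\ell'$, because $\sigma^Jy=\sigma^{J-\ell'(y)}\phi(\phi'y)$. So $\phi$ and $\phi'$ extend continuously to the covers, and all identities persist by density. Finally $(\max n')\,n^{(k)}\ge k-\max\ell$.
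\end{proof}

Thus the constructible flow equivalences are the equivalences for which $\Theta,\Theta'$ preserve positive arrows and $\eta,\eta'$ are positive. In particular they can be composed. They act bijectively on flow lines: the line with set of tails $T$ goes to the line with set of tails $\bigcup_j\sigma^j\phi(T)$, and $\phi'$ gives the inverse.

\begin{proposition}\label{flow}
\begin{enumerate}
\item[(i)] Every flow equivalence from $\Lambda_\X$ to $\Lambda_\Y$ acts on flow lines as some continuous flow equivalence does.
\item[(ii)] Let $(\phi,n)$ be a constructible flow equivalence. Suppose $(\phi,n_0)$ is a code with $n_0$ continuous and $n_0=n$ outside a finite set of nonperiodic points. Then $\phi$ acts on flow lines as some flow equivalence does.
\end{enumerate}
\end{proposition}

\begin{proof}
(i): By the Parry--Sullivan theorem \cite{PS}, \cite[Section 4]{BCE1}, a flow equivalence is isotopic to one induced by a conjugacy $H$ of return maps to clopen cross sections. After translation these depend only on nonnegative coordinates, so $H\colon\Lambda_{\X_C}\to\Lambda_{\Y_{C'}}$. For large $k$, the maps $\sigma^kH$ and $\sigma^kH^{-1}$ descend to the one-sided shifts, with both composites equal to $\sigma^{2k}$. Compose with the first entry map and the inclusion.

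(ii): Compare \cite[Proposition 3.2]{CEOR}. The difference $n_0^{(k)}-n^{(k)}$ is uniformly bounded, so $n_0^{(N-1)}>0$ for some $N$. For $\mathrm x\in\Lambda_\X$, let $a_{\mathrm x}\colon\mathbb R\to\mathbb R$ vanish at $0$ and have slope $n_0(\mathrm x_{[k,\infty)})$ on $[k,k+1]$. Let $\bar\phi(\mathrm x)$ have the tail $\phi(\mathrm x_{[k,\infty)})$ at position $a_{\mathrm x}(k)$ for all $k$. Then
\[
[\mathrm x,u]\longmapsto\Big[\bar\phi(\mathrm x),\ \frac1N\int_u^{u+N}a_{\mathrm x}\Big]
\]
is a well-defined continuous map of suspensions, strictly increasing along flow lines. It induces the given bijection of flow lines, under which periodic lines correspond. If $x$ has least period $p$, then $n_0^{(p)}(x)=n^{(p)}(x)$ is the least period of $\phi x$, by full faithfulness. So the map is bijective on every flow line, and it is a homeomorphism.
\end{proof}

\subsection{Follower germs}

\begin{definition}
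A \emph{prefix exchange} is a homeomorphism $g\colon A\to B$ of closed constructible subsets of $\X$ which has the form $\nu z\mapsto\mu z$ on each piece of a finite constructible partition of $A$. Pointed closed constructible sets have the same \emph{germ}, $[A,x]=[B,x']$, if a prefix exchange between relative neighborhoods of the base points sends $x$ to $x'$. The set of \emph{follower germs} is
\[
\gS(\X)=\{[\Fo(w),x]\mid wx\in\X\}=\{[\X,x]\mid x\in\X\}.
\]
The \emph{multiplicity} of a germ is $m[A,x]=|\tilde A\cap\pi^{-1}(x)|$, and $m(x)=m[\X,x]$.
\end{definition}

Multiplicity is well defined since $g$ extends to a homeomorphism $\tilde A\to\tilde B$ commuting with $\pi$. If $m[A,x]=m(x)<\infty$, then $A$ is a neighborhood of $x$, because $\pi(\tilde\X\setminus\tilde A)$ is closed and misses $x$.

For an equivalence, put $f_*[A,x]=[f(A\cap U),fx]$, where $U$ is a clopen neighborhood of $x$ on which $f$ is injective.

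\begin{lemma}\label{germ}
The map $f_*$ is a multiplicity-preserving bijection between the germs of $\X$ and those of $\Y$. It respects composition and depends only on the similarity class of $\Theta$. Moreover $m(x)\le m(fx)$, and $f$ is open at $x$ if these numbers are equal and finite.
\end{lemma}

\begin{proof}
A homeomorphism $g\colon A\to B$ of closed constructible sets is a prefix exchange exactly when $g=s\zeta$ for a continuous section $\zeta\colon\tilde A\to\G_\X$ of $r$. Locally, the section $\Theta\zeta f^{-1}$ then exhibits $fgf^{-1}$ as a prefix exchange, so $f_*$ is well defined. In the same way, a similarity between equivalences with unit maps $f_1,f_2$ exhibits $f_2f_1^{-1}$ locally as a prefix exchange. Hence $f'_*$ inverts $f_*$. The rest follows from Lemma~\ref{basic}(ii).
\end{proof}

The lemma applies in particular to the powers of $\sigma$.

\section{Preserving the orientation}\label{s:orient}

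\begin{proposition}\label{orient}
For every equivalence there is an oriented equivalence with the same unit map and with an oriented inverse.
\end{proposition}

\begin{proof}
Let $D=\{t\in\tilde\X\mid d^{(k)}(t)\le0\text{ for all }k\}$. If $d^{(i)}(t)\le0$ for all $i<k$, then iterating \eqref{eq:L} gives $\sigma^Lf(t)=\sigma^{L-d^{(k)}(t)}f(\sigma^kt)$. Thus $|\Theta(t,k,\sigma^kt)|\le2L-d^{(k)}(t)$, and Lemma~\ref{basic}(i) yields
\[
d^{(k)}(t)\le2L+1-k/K .
\]
So $D$ is defined by the conditions with $k<K(2L+1)$ and is clopen. Also $d^{(k)}\to-\infty$ on $D$. A point $t\in D$ returns to $D$ at any time $k\ge1$ which maximizes $d^{(k)}(t)$, and the return times are bounded by compactness.

Fix $t\in D$ and a minimal subset $M'$ of its $\omega$-limit set. There is a point $t_0\in M'\cap D$. We claim that $t_0$ is isolated in $\tilde\X$.

Put $M=\pi(M')$ and $x=\pi t_0$. Each $M\cap E_e$ is open in $M$. This is clear if $M$ is finite. Otherwise $M$ and $f(M)$ contain no eventually periodic points, so these closed sets partition $M$. Let $\delta(z,z')$ be the length of the common prefix of $z$ and $z'$. Choose $R$ such that $f$ is injective on cylinders of length $R$, and such that $z\in\X$, $z'\in M$ and $\delta(z,z')\ge R$ imply
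\[
z'\in E_{d(z)},\qquad\delta(fz,fz')\ge2L,\qquad\delta(f\sigma z,f\sigma z')\ge2L .
\]
Both points then lie in $E_{d(z)}$, so $\delta(f\sigma z,f\sigma z')=\delta(fz,fz')-d(z)$.

If $t_0$ is not isolated, there are points $z\in D\cap\X$ with $z\ne x$ arbitrarily close to $x$. With $k=\delta(z,x)-R$ we obtain
\[
\delta(f\sigma^kz,f\sigma^kx)=\delta(fz,fx)-d^{(k)}(z)\ge\delta(fz,fx).
\]
The right side tends to infinity as $z\to x$. The left side is bounded, since $f$ separates every pair in the compact set of pairs with $\delta=R$. This proves the claim.

The orbit of $t$ therefore visits $t_0$ infinitely often. So $t_0$ is periodic and $t$ is isolated. Hence $D$ is a finite set of isolated points, and it contains a periodic point unless it is empty.

The sum of $d$ over a periodic orbit of $\tilde\X$ is nonzero by faithfulness, and if it is negative the orbit meets $D$. On each of these finitely many orbits choose one point $t$, of least period $p$, and put $\alpha(t,1,\sigma t)=(t,1-2p,\sigma t)$. Let $\alpha$ fix all other generators. This defines a continuous involution of $\G_\X$ which fixes the units and inverts the isotropy exactly over the chosen orbits. Now $\Theta\alpha$ preserves the sign of the degree on all isotropy groups, and hence so does its inverse $\alpha\Theta'$. For both, the set $D$ is therefore empty. Every point then has a positive sum $d^{(k)}$ with $k$ bounded, so both are oriented.
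\end{proof}

A coboundary on $\tilde\X$ would now make $d$ nonnegative, but it could destroy continuity and local injectivity on $\X$. This is avoided by a rearrangement near periodic points.

\begin{proposition}\label{straight}
An oriented equivalence with an oriented inverse is similar to a constructible flow equivalence whose exponent has at most one discontinuity on each periodic orbit.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $x$ be a periodic discontinuity of $d$, of least period $p$. Put $\rho=\sigma^p$ and $v_k=d^{(pk)}$, and choose $N\ge1$ with $v_{k'}>v_k$ whenever $k'\ge k+N$. Then $v_0(z)$ is among the $N$ smallest terms of $(v_k(z))_{k\ge0}$, and the $N+1$ smallest terms have indices below $2N$.

For $z$ near $x$, the terms with indices below $2N$ are distinct. Otherwise some $\Theta(\rho^kz,p(k'-k),\rho^{k'}z)$ with $k<k'<2N$ has degree zero. It has bounded length and both endpoints near $fx$, so it is a unit. This contradicts local injectivity and faithfulness.

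Let $e(z)$ be the index of the $N$th smallest term. Near $x$ the function $e$ is constructible, and it is locally constant off $x$, so $\rho^e$ is continuous there. Deleting $v_0$ turns the $(N+1)$st smallest term into the $N$th, whence
\begin{equation}\label{eq:mono}
v_{1+e(\rho z)}(z)>v_{e(z)}(z).
\end{equation}
Moreover $\rho^e$ is injective near $x$. Indeed, if $\rho^{e(z)}z=\rho^{e(z')}z'$ and $j=e(z)-e(z')\ge0$, then $z'=\rho^jz$. By \eqref{eq:mono}, $v_{i+e(\rho^iz)}(z)$ increases strictly for $0\le i\le j$. Its first and last values agree, so $j=0$.

Define $a=pe$ on a small clopen neighborhood of $x$, and $a=p-i+p\,e\circ\sigma^{p-i}$ on a small clopen neighborhood of $\sigma^ix$ for $0<i<p$. Let $a=0$ elsewhere. Then $\sigma^a$ is continuous and locally injective. Conjugating $\Theta$ by $t\mapsto\Theta(t,a(t),\sigma^at)$ gives a similar equivalence with unit map $f\sigma^a$ and degree function
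\[
z\longmapsto d^{(1+a(\sigma z))}(z)-d^{(a(z))}(z).
\]
This vanishes near $\sigma^ix$ for $0<i<p$ and is positive near $x$ by \eqref{eq:mono}. Near any other periodic orbit, $d$ changes by a continuous coboundary.

Treat the finitely many periodic orbits with a discontinuity in this way. Each periodic orbit then contains at most one discontinuity, and the lower semicontinuous envelope $\underline d$ of $d$ has positive sum over it.

\emph{Step 2.} A forward orbit either reaches a periodic orbit or avoids all discontinuities, so $\underline d^{(k)}\to\infty$ pointwise. Let $d_j(x)$ be the minimum of $d$ on $Z(x_{[0,j)})$. These continuous functions increase to $\underline d$. By compactness, for some $j$ finitely many of the sets $\{d_j^{(k)}>0\}$ cover $\X$, so $d_j^{(k)}\to\infty$ uniformly.

Hence $b=B+\min_{k\ge0}d_j^{(k)}$ is continuous and satisfies $b\le d_j+b\circ\sigma$. For large $B$, \eqref{eq:L} shows that $\phi(x)=\sigma^{b(x)}f(x)$ and $n=d+b\circ\sigma-b\ge0$ form a locally injective code similar to $\Theta$.

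Do the same for $\Theta'$, and compose both codes with a large power of the shift. This multiplies $\eta$ and $\eta'$ by positive arrows of large degree, which makes them positive.
\end{proof}

\section{Classification of the stable pairs}\label{s:main}

The equivalence of (i) and (ii) below is due to Brix and Carlsen, cf.\ \cite[Section 3]{BC}. We include a short version of their argument. Put $\Pi=\pi\times\id_\N$.

\begin{theorem}\label{main}
For shift spaces $\X$ and $\Y$, the following are equivalent:
\begin{enumerate}
\item[(i)] some $^*$-isomorphism $\OO_\X\otimes\K\to\OO_\Y\otimes\K$ maps $C(\X)\otimes c_0$ onto $C(\Y)\otimes c_0$;
\item[(ii)] there are an isomorphism $\Psi\colon\G_\X\times\R\to\G_\Y\times\R$ and a homeomorphism $\psi\colon\X\times\N\to\Y\times\N$ with $\Pi\Psi^{(0)}=\psi\Pi$;
\item[(iii)] there is a constructible flow equivalence $\phi\colon\X\to\Y$ with $\phi_*\gS(\X)=\gS(\Y)$.
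\end{enumerate}
If $\X$ has no periodic points, then $\phi$ in (iii) is automatically continuous.
\end{theorem}

\begin{proof}
(i)$\iff$(ii): Let $q$ be a projection commuting with $C(\X)\otimes c_0$, viewed as a function on $\G_\X\times\R$. On its open support we have $\Pi r=\Pi s$. For $\mu\ne\nu$ the equation $\mu z=\nu z$ has at most one solution. By density of $\X$, every nonunit in the support is therefore an isotropy arrow at an isolated unit $u$. But then $1_uq$ is a projection in $\mathrm C^*(\Z)$, so it is $0$ or $1_u$. Thus $q\in\D_\X\otimes c_0$, and $\D_\X\otimes c_0$ is generated by the projections commuting with $C(\X)\otimes c_0$.

An isomorphism as in (i) consequently preserves the diagonals. The groupoid $\G_\X\times\R$ is the Deaconu--Renault groupoid of $(t,i+1)\mapsto(t,i)$, $(t,0)\mapsto(\sigma t,0)$. For second-countable Deaconu--Renault groupoids, a diagonal-preserving isomorphism agrees on the diagonals with one induced by a groupoid isomorphism \cite[Theorem 8.2]{CRST}. This gives (ii). The converse is immediate.

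(ii)$\implies$(iii): We first show that $\Psi^{(0)}$ maps $\X\times\N$ onto $\Y\times\N$. A unit $u=(t,i)\in\X\times\N$ has two properties which $\Psi$ preserves: $\Pi$ is injective on its orbit, and the image of its orbit contains the image of the orbit of every $u'$ with $\Pi u'=\Pi u$. Conversely, these properties imply that $\pi$ is an equivariant bijection from the orbit of $t$ onto that of $\pi t$. Now $t\in\tilde C(\mu,\nu)$ means that $\pi t\in Z(\nu)$ and $\sigma^{|\nu|}t=\sigma^{|\mu|}t'$ for some $t'$ with $\pi t'\in Z(\mu)$. So $t$ and $\pi t$ lie in the same sets $\tilde C(\mu,\nu)$, and $t=\pi t\in\X$.

Let $\pr$ forget the factor $\R$. Put $\Theta(\gamma)=\pr\Psi(\gamma,(0,0))$, and define $\Theta'$ from $\Psi^{-1}$ in the same way. If $\Psi^{(0)}(t,0)=(ft,k)$, then $\eta(t)=\pr\Psi^{-1}(ft,(k,0))$ is a similarity from the identity to $\Theta'\Theta$, and symmetrically for $\Theta\Theta'$. On $\X$ and $\Y$, the maps $f,f'$ are the first coordinates of $\psi(\cdot,0)$ and $\psi^{-1}(\cdot,0)$, so they are local homeomorphisms. Hence $\Theta$ is an equivalence with $f_*\gS(\X)=\gS(\Y)$. Apply Propositions~\ref{orient} and~\ref{straight}. Neither changes $f_*$.

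(iii)$\implies$(ii): By hypothesis and compactness there are finitely many homeomorphisms $h_k=g_k\phi\colon U_k\to V_k$, with $g_k$ a prefix exchange, such that the clopen sets $U_k$ cover $\X$ and the clopen sets $V_k$ cover $\Y$. They extend to homeomorphisms $\tilde U_k\to\tilde V_k$ commuting with $\pi$.

Let $\Omega=\bigsqcup_k\tilde U_k\times\N$. Define $\alpha\colon\Omega\to\tilde\X$ by the inclusions and $\beta\colon\Omega\to\tilde\Y$ by the $h_k$. The $g_k$ give a continuous family of arrows $\zeta(\omega)$ with range $\phi\alpha(\omega)$ and source $\beta(\omega)$. Since $\Theta$ is fully faithful,
\[
(\omega,\gamma,\omega')\longmapsto\big(\omega,\ \zeta(\omega)^{-1}\Theta(\gamma)\zeta(\omega'),\ \omega'\big)
\]
is an isomorphism of the \'etale pullback groupoids $\alpha^*\G_\X\to\beta^*\G_\Y$.

Over each atom of the partition generated by the $U_k$, the space $\Omega$ has infinitely many sheets. Numbering them identifies $\alpha^*\G_\X$ with $\G_\X\times\R$ and, compatibly, $\bigsqcup_kU_k\times\N$ with $\X\times\N$. The same applies to $\beta$, and (ii) follows.

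The last statement holds because all discontinuities of $n,n',\ell,\ell'$ are eventually periodic, and $\Y$ has no periodic points either.
\end{proof}

\section{From isomorphisms to flow equivalences}\label{s:shear}

\begin{lemma}\label{periodic}
Let $(\phi,n)$ be a constructible flow equivalence and let $x$ be periodic with least period $p$. Then $\phi x$ is periodic with least period $q=n^{(p)}(x)$. Near $x$, the function $n^{(p)}/q$ takes positive integer values and
\begin{equation}\label{eq:ell}
\ell\circ\sigma^p-\ell\ \ge\ p\,(n^{(p)}/q-1)\ \ge\ 0 .
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is full faithfulness. A value $v$ of $n^{(p)}$ taken arbitrarily close to $x$ satisfies $\sigma^v\phi x=\phi x$, so $q$ divides $v$. It is nonzero, because for $z$ near $x$ the equation $\phi\sigma^pz=\phi z$ forces $\sigma^pz=z$ and so $z=x$. Likewise $n'^{(q)}\ge p$ near $\phi x$. Summing \eqref{eq:inv} gives $p+\ell(\sigma^pz)-\ell(z)=n'^{(n^{(p)}(z))}(\phi z)\ge p\,n^{(p)}(z)/q$.
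\end{proof}

\subsection{Shears}

\begin{definition}
Let $a\mapsto\bar a$ be an idempotent map of the alphabet of $\X$. Let $\tau\colon\X\to\N$ be constructible and locally constant except at the points $a\bar a^\infty$, with $\tau(x)=0$ unless $\bar x_0\in\{x_0,x_1\}$. The map
\[
\chi(x)=x_0\,\bar x_0^{\,\tau(x)}\,x_1\,\bar x_1^{\,\tau(\sigma x)}\,x_2\cdots
\]
is continuous, and $(\chi,1+\tau)$ is a code into the shift space $\W=\bigcup_{j\le\max\tau}\sigma^j\chi(\X)$. We call it a \emph{shear} if it is a constructible flow equivalence.
\end{definition}

The next result is a Parry--Sullivan theorem for constructible flow equivalence.

\begin{theorem}\label{shear}
Every constructible flow equivalence is similar to a composite $\phi_0\chi\phi_1$ of three constructible flow equivalences, where $\chi$ is a shear and $\phi_0,\phi_1$ have continuous exponents, and hence induce flow equivalences.
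\end{theorem}

\begin{proof}
The forward orbits of the discontinuities of $n$ form a finite set. Choose a cross section $C$ which meets this set in exactly one point of each of its periodic orbits. Let $\phi_1\colon\X\to\X_C$ be the first entry map. Replacing $\phi$ by its restriction to $\X_C$, we may assume that $\sigma x$ is a fixed point for every discontinuity $x$. Let $S$ consist of these points $x$ and $\sigma x$.

Put $w(z)=\phi(z)_{[0,n(z))}$, so that $\phi(z)=w(z)w(\sigma z)\cdots$. For $x\in S$, let $w_x$ be the shortest value taken by $w$ in every neighborhood of $x$. By Lemma~\ref{periodic}, $w_{\sigma x}$ is the primitive word with $\phi(\sigma x)=w_{\sigma x}^\infty$. Every value $v$ taken by $n$ arbitrarily close to $x$ satisfies $\sigma^v\phi x=\phi\sigma x$. Hence
\[
w(z)=w_x\,w_{\sigma x}^{\tau(z)}
\]
on a small cylinder $U_x\ni x$, for a constructible $\tau\ge0$. Take the $U_x$ disjoint, with $\sigma U_x\subseteq U_{\sigma x}$ if $x\ne\sigma x$, and let $\tau=0$ elsewhere.

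Recode $\X$ by a cylinder partition consisting of the $U_x$ and of sets on which $w$ is constant. Put $\bar U_x=U_{\sigma x}$, and $\bar a=a$ for the other letters. This defines $\chi\colon\X\to\W$. We have $\phi=\phi_0\chi$, where the substitution $\phi_0$ sends $U_x$ to $w_x$ and any other letter to its value of $w$. Its exponent $n_0(z)=|\phi_0(z_0)|$ is continuous, and $n_0^{(k)}\to\infty$ uniformly because $n^{(k)}$ does. It remains to construct inverses.

The homomorphism $\Theta_0$ of $\phi_0$ is faithful, since $n_0^{(k)}\to\infty$. Every point of $\W$ is joined to $\chi(\X)$ by an arrow of bounded length, so $\Theta_0$ inherits the other hypotheses of Lemma~\ref{lift}(i) from $\Theta$.

If $\phi_0z=\phi_0z'$, the unit at this point lifts to an arrow $(z,k,z')$ of bounded length. Then $\sigma^iz=\sigma^{i-k}z'$ and $n_0^{(i)}(z)=n_0^{(i-k)}(z')$ for all $i$ beyond a fixed bound. If $z,z'$ share a long enough prefix, the growth of $n_0^{(i)}$ forces $k=0$, and so $z=z'$. Thus $\phi_0$ is locally injective. So is $\chi$, because $\phi$ is.

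The arrow $\eta'(\phi_0z)$ lifts uniquely to an arrow $\eta''(z)=(z,\ell''(z),\chi\phi'\phi_0z)$. This is a natural transformation of bounded length. After replacing $\phi'$ by $\sigma^B\phi'$ with $B$ large, it is positive. We then have $\ell''(z)=k$ if and only if
\[
n_0^{(k)}(z)=\ell'(\phi_0z)\quad\text{and}\quad\sigma^kz=\chi\phi'\phi_0z .
\]
The first condition is constructible by Lemma~\ref{lift}(i). Where it holds, the two sides of the second have the same image under $\phi_0$, so the second is relatively clopen. Hence $\ell''$ is constructible. Therefore $\phi'\phi_0$ inverts $\chi$, with functions $\ell,\ell''$, and $\chi\phi'$ inverts $\phi_0$, with functions $\ell'',\ell'$.
\end{proof}

\subsection{Cut points}
A point $x\in\X$ is a \emph{cut point} if some constructible function is locally constant on a punctured neighborhood of $x$ but constant on no punctured neighborhood.

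\begin{theorem}\label{cut}
Suppose $\X$ is flow equivalent to a shift space in which every eventually periodic cut point is periodic and has finite multiplicity. Then every shift space whose stable pair is isomorphic to that of $\X$ is flow equivalent to $\X$.
\end{theorem}

\begin{proof}
By Theorem~\ref{main} and Propositions~\ref{flow}(i) and~\ref{straight}, it suffices to treat a constructible flow equivalence $(\phi,n)\colon\X\to\Y$ where $\X$ itself satisfies the hypothesis and $n$ has at most one discontinuity on each periodic orbit.

Let $x$ be periodic with least period $p$. If $x$ is not a cut point, then $\ell$ is constant on a punctured neighborhood, so $\ell\circ\sigma^p=\ell$ near $x$. If $m(x)<\infty$, then $\sigma^p$ permutes $\pi^{-1}(x)$. The inequality \eqref{eq:ell} extends to this fibre, so $\ell\circ\sigma^p=\ell$ on it, and hence again near $x$. In both cases \eqref{eq:ell} shows that $n^{(p)}$ is constant near $x$. Thus $n$ cannot have exactly one discontinuity on the orbit of $x$, and so it has none.

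The remaining discontinuities are not cut points. Redefining $n$ at these finitely many nonperiodic points gives a continuous function $n_0$, and $(\phi,n_0)$ is a code by continuity of $\phi$. Apply Proposition~\ref{flow}(ii).
\end{proof}

\section{From flow equivalences to isomorphisms}\label{s:germs}

Let $\gU(\X)$ be the set of germs of finite unions of follower sets. Let $\gP(\X)$ be the set of \emph{persistent} germs: those which, for every $N$, equal $[\X,x]$ for some $x$ at which $\sigma^N$ is open. Equivalently, for every $N$ they equal $[\X,x]$ for some $x$ in $O_N=\bigcup_{|w|=N}\operatorname{int}\Fo(w)$. Clearly
\[
\gP(\X)\subseteq\gS(\X)\subseteq\gU(\X).
\]

\begin{lemma}\label{inv}
A continuous flow equivalence preserves $\gP$ and $\gU$. If all multiplicities in $\X$ are finite, every constructible flow equivalence from $\X$ preserves $\gP$.
\end{lemma}

\begin{proof}
The finite unions of sets $\sigma^i(V)$ with $V$ clopen are closed under intersection with clopen sets, and their germs form $\gU$. For clopen $V\subseteq\Y$ we have $V=\bigcup_{j\le J}\sigma^j\phi(U_j)$, where $U_j=(\sigma^j\phi)^{-1}(V)$. Each $\phi'\sigma^{i+j}\phi$ has the form $\sigma^k$ with $k$ continuous, so $\phi'\sigma^i(V)$ is again such a union. Thus $\phi'_*\gU(\Y)\subseteq\gU(\X)$, and we conclude by symmetry.

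Given $M$, write $\phi'\sigma^M\phi=\sigma^k$, and suppose $\sigma^N$ is open at $x$ for some $N\ge\max k$. If $k$ is continuous, the factorization $\sigma^N=\sigma^{N-k(x)}\phi'\sigma^M\phi$ near $x$ shows that $\phi$ is open at $x$ and $\sigma^M$ is open at $\phi x$. For finite multiplicities the same follows from Lemma~\ref{germ} and
\[
m(x)\le m(\phi x)\le m(\sigma^M\phi x)\le m(\sigma^{k(x)}x)\le m(\sigma^Nx)=m(x).
\]
So $\phi_*\gP(\X)\subseteq\gP(\Y)$. Symmetry applies again, since $m(y)\le m(\phi'y)$.
\end{proof}

\begin{theorem}\label{PU}
If $\gP(\X)=\gU(\X)$ and $\Y\sim\X$, then $\X$ and $\Y$ have isomorphic stable pairs.
\end{theorem}

\begin{proof}
By Lemma~\ref{inv}, the continuous flow equivalence of Proposition~\ref{flow}(i) satisfies Theorem~\ref{main}(iii).
\end{proof}

\subsection{Sofic shifts}
Call a set $\gH$ with $\gP(\X)\subseteq\gH\subseteq\gU(\X)$ \emph{admissible} if $A_\gH=\{x\in A\mid[A,x]\in\gH\}$ is open in $A$ for every finite union $A$ of follower sets. Say that $\gH$ \emph{occurs} if $\gH=\phi_*\gS(\Y)$ for a continuous flow equivalence $\phi\colon\Y\to\X$.

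\begin{theorem}\label{sofic}
Let $\X$ be sofic.
\begin{enumerate}
\item[(i)] There are finitely many admissible sets, and every set which occurs is admissible. Hence the shifts $\Y\sim\X$ have finitely many stable pairs up to isomorphism.
\item[(ii)] If $\X$ is irreducible, every admissible set occurs.
\item[(iii)] If $\X$ is irreducible, all $\Y\sim\X$ have isomorphic stable pairs if and only if $\gP(\X)=\gU(\X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i): If $x\in A_\gH$, then $A\cap Z(u)\subseteq A_\gH$ for a prefix $u$ of $x$, and $\sigma^{|u|}(A\cap Z(u))$ is again a union of follower sets. So $\gH$ consists of all germs of those $A$ for which $A_\gH=A$. There are only finitely many sets $A$.

An equality $[A,x]=\phi_*[\Y,y]$ gives a homeomorphism between neighborhoods of $x$ in $A$ and of $y$ in $\Y$ which matches germs at all points. With Lemma~\ref{inv}, this shows that $\phi_*\gS(\Y)$ is admissible. Two shifts giving the same set have isomorphic stable pairs by Theorem~\ref{main}.

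(ii): We may assume that $\X$ is infinite. We first show that $\gU(\X)$ occurs. For a vertex $v$ of the right Fischer cover, let $\Fo_v$ be the set of labels of infinite paths from $v$. Every finite union of follower sets is $\Fo_I=\bigcup_{v\in I}\Fo_v$ for a set $I$ of vertices. Fix a synchronizing word $\xi$.

For each pair $v\in I$, choose the label $p_{I,v}$ of a left-infinite path ending at $v$ which contains $\xi$. There are uncountably many choices. So we can arrange that $p_{I',v'}=p_{I,v}u$, for a finite word $u$, only when $(I',v')=(I,v)$ and $u$ is empty. Choose $R$ so that each label contains $\xi$ in its last $R$ letters. For large $N$, their suffixes $w_{I,v}$ of length $N$ are distinct, and no two occurrences of such suffixes end fewer than $R$ places apart.

Form $\Lambda_\Y$ by inserting a new letter $\#_I$ after each occurrence of $w_{I,v}$. Deleting the new letters is a continuous flow equivalence $\phi\colon\Y\to\X$. An inverse makes the insertions in $x$ and starts at $x_N$.

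Let $z\in\Fo_I$. If $z=u\xi z'$, then $[\Fo_I,z]=[\X,\xi z']$ is persistent, so it lies in $\phi_*\gS(\Y)$. If $z$ does not contain $\xi$, then no insertion is made inside $z$ in any of the sequences $p_{I,v}z$. Since $\Fo(w_{I,v})=\Fo_v$, the map $\phi$ sends small neighborhoods of $\#_Iz$ onto neighborhoods of $z$ in $\Fo_I$. Hence $\phi_*\gS(\Y)=\gU(\X)$.

Now let $\gH$ be admissible. The set $V=\{y\in\Y\mid\phi_*[\Y,y]\in\gH\}$ is open, by the homeomorphisms in (i). Every forward orbit meets $V$: the bounded nondecreasing sequence $m(\sigma^ky)$ stabilizes, and from then on the germs are persistent. Since $\gH$ is the set of germs of finitely many compact sets $A$, some clopen subset of $V$ already realizes all of $\gH$. Enlarge it to a cross section $C\subseteq V$. Then $\Y_C$ realizes $\gH$.

(iii): One direction is Theorem~\ref{PU}. For the other, the sets $O_N$ decrease and take finitely many values, so they stabilize at an open set $O$. Hence $\gP(\X)=\{[\X,x]\mid x\in O\}$ is admissible. If $\gP(\X)\ne\gU(\X)$, then (ii) gives $\Y_1\sim\Y_2\sim\X$ with $\gS(\Y_1)=\gP(\Y_1)$ and $\gS(\Y_2)\ne\gP(\Y_2)$. By Theorem~\ref{main} and Lemma~\ref{inv}, their stable pairs are not isomorphic.
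\end{proof}

\subsection{Minimal shifts}
A point is \emph{left special} if it has more than one preimage under $\sigma$. Let $\LL(x)$ be the set of flow lines which have $x$ as a tail. Two flow lines are \emph{asymptotic} if they share a tail. The sets $\LL(x)$ record the order in which asymptotic lines merge.

\begin{theorem}\label{trees}
Let $\X$ be infinite and minimal with finitely many left special points. For a shift space $\Y$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\X$ and $\Y$ have isomorphic stable pairs;
\item[(ii)] some flow equivalence carries $\{\LL(x)\mid x\in\X\}$ onto $\{\LL(y)\mid y\in\Y\}$.
\end{enumerate}
These hold for all $\Y\sim\X$ if and only if $|\LL(x)|\le2$ for all $x\in\X$.
\end{theorem}

\begin{proof}
By Theorem~\ref{main} and Proposition~\ref{flow}, it suffices to prove, for a continuous flow equivalence $\phi$, that
\begin{equation}\label{eq:tree}
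\phi_*[\X,x]=[\Y,y]\iff\phi\LL(x)=\LL(y).
\end{equation}
The finiteness hypothesis means that only finitely many flow lines are asymptotic to another, so all hypotheses pass to $\Y$.

Write $[A,x]\le[B,x]$ if $A\subseteq B$ near $x$. As there are no periodic points, any two prefix exchanges sending $x$ to $x'$ are given near $x$ by one and the same replacement of prefixes. So $\le$ is a well-defined partial order on germs, and $\phi_*$ preserves it.

Far to the left, the tails of a flow line $\lambda$ have unique preimages. Hence $\sigma$ is open at these tails, and they have a common germ $\mathfrak g_\lambda$. The proof of Lemma~\ref{inv} gives $\phi_*\mathfrak g_\lambda=\mathfrak g_{\phi\lambda}$.

Fix $x$. For large $N$, the words $w_\lambda$ of length $N$ which can precede $x$ are indexed by $\lambda\in\LL(x)$, and $\mathfrak g_\lambda=[\Fo(w_\lambda),x]$. The sets $\Fo(w_\lambda)$ cover a neighborhood of $x$ and have finite pairwise intersections. They accumulate at $x$ because $\X$ is perfect. Applying this at $x$ and at its shifts, we see that $\LL(x)=\{\lambda\mid\mathfrak g_\lambda\le[\X,x]\}$, and that $[\X,x]$ is the supremum of these $\mathfrak g_\lambda$. This proves \eqref{eq:tree}.

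If $|\LL(x)|\le2$ for all $x$, the sets $\LL(x)$ are the singletons and the asymptotic classes, and every flow equivalence satisfies (ii).

Suppose $|\LL(x)|\ge3$ for some $x$. Only finitely many points $z$ have $\LL(z)$ neither a singleton nor a whole class. A cross section avoiding them gives a shift $\Y_1\sim\X$ with no such point. Next take two of the words $w,w'$ above, and a prefix $u$ of $x$ which is not a prefix of $\sigma^kx$ for $0<k<N$. Put $D=Z(wu)\cup Z(w'u)$ and $\phi(z)_k=(z_{k+N},1_D(\sigma^kz))$. This induces a conjugacy from $\Lambda_\X$ to $\Lambda_{\Y_2}$, where $\Y_2=\phi(\X)$. The point $y=\phi(wx)$ has preimage $\{wx,w'x\}$, so $\LL(y)$ is a proper two-element subset of a class. Thus $\Y_1$ and $\Y_2$ violate (ii).
\end{proof}

\section{Examples}\label{s:ex}

\begin{example}\label{ex:good}
For each of the following shifts $\X$ and \emph{every} $\Y$, the stable pairs are isomorphic if and only if $\X\sim\Y$. We use that $\gP(\X)=\gU(\X)$ whenever the follower sets are closed under unions and $\Fo(0)=\X$.

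(a) Shifts of finite type. Here $\sigma$ is open and constructible sets are clopen.

(b) The even shift. Its follower sets are $\Fo(1)$, $\Fo(10)$ and their union $\X=\Fo(0)$. Points with infinitely many $1$'s have multiplicity one. A punctured neighborhood of $w10^\infty$ consists of points $w10^{2k}1\cdots$, on which a given constructible function is constant for large $k$. So only $0^\infty$ can be a cut point.

(c) Nonsofic $\beta$-shifts. The follower sets are the lexicographic intervals $[0^\infty,\sigma^k\omega]$, where the maximal point $\omega$ is not eventually periodic, and $\Fo(0)=\X$. Constructible functions are continuous off the orbit of $\omega$, so no cut point is eventually periodic.

(d) Sturmian shifts, by Theorem~\ref{trees}. By the same theorem the statement fails for the Tribonacci shift, whose only left special point has three preimages.
\end{example}

\begin{example}[Conjugate shifts with different stable pairs]
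Let $\X$ have alphabet $\{0,1,2,3,*\}$ and forbidden words $i0^kj$ for $k\ge0$ and distinct $i,j\in\{1,2,3\}$. This is a mixing sofic shift. The \emph{type} of a point is its first nonzero letter, with $0^\infty$ of type $*$. The four types are constructible and determine the predecessor sets, so condition~(I) holds.

A point of $\tilde\X$ is determined by its image in $\X$ and the types of its shifts. Hence $0^\infty$ and $w{*}0^\infty$ have multiplicity $4$, the points $wi0^\infty$ with $i\in\{1,2,3\}$ have multiplicity $2$, and all other points have multiplicity $1$.

Mark every letter whose left neighbor is $1$ or $2$. This gives a shift $\Lambda_\Y$ conjugate to $\Lambda_\X$, which satisfies condition~(I) by Lemma~\ref{basic}(ii). Erasing the marks identifies the germ of $\Y$ at $\dot00^\infty$ with $[\Fo(1)\cup\Fo(2),0^\infty]$, which has multiplicity $3$. So the stable pairs of $\X$ and $\Y$ are not isomorphic.
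\end{example}

\begin{example}[Infinitely many flow classes with one pair]\label{ex:infinite}
For $m\ge0$, let $\X_m$ have alphabet $\{0,1,2,3\}$ and forbidden words
\[
10^k2,\quad20^k2,\quad30^k1\quad(k\ge0),\qquad20^k1\quad(0\le k<m).
\]
Its right Fischer cover has vertices $Q,R_0,\dots,R_m$ and edges
\[
Q\xrightarrow{0,3}Q,\quad Q\xrightarrow{2}R_0,\quad R_k\xrightarrow{0}R_{k+1}\ (k<m),\quad R_m\xrightarrow{0,1}R_m,\quad R_k\xrightarrow{3}Q\ (k\le m).
\]
So $\X_m$ is mixing and sofic. The predecessors of a point depend only on its prefix up to the first nonzero letter, and $0^\infty$ has the same predecessors as $3^\infty$. Thus condition~(I) holds.

Let $A_m$ be the adjacency matrix. Eliminating $R_0,\dots,R_{m-1}$ gives
\[
\det(I-A_m)=\det\begin{pmatrix}-1-m&-1\\-1&-1\end{pmatrix}=m .
\]
Flow equivalent irreducible sofic shifts have flow equivalent right Fischer covers \cite[Section 3]{BCE2}, and this determinant is a flow invariant \cite{PS}. So no two of the $\X_m$ are flow equivalent.

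In each $\X_m$, the set $E=Z(2)\setminus C(3,2)$ of points beginning with some word $20^k1$ is constructible. Replacing every block $20^k1$ by $20^{k+m}1$ is a homeomorphism $h\colon\X_0\to\X_m$, and a code with exponent $1+m1_E$. Let $b$ be the minimum of $m$ and the number of leading zeros. Then \eqref{eq:inv} and its counterpart hold with
\[
\phi'=\sigma^bh^{-1},\qquad n'=1-m1_E+b\circ\sigma-b\ge0,\qquad\ell=\ell'=b .
\]
So $h$ is a shear. By Lemma~\ref{basic} it extends to an isomorphism $\G_{\X_0}\to\G_{\X_m}$ over $h$. Hence even the unital pairs $(\OO_{\X_m},C(\X_m))$ are all isomorphic. The hypothesis of Theorem~\ref{cut} fails at the cut point $20^\infty$.
\end{example}

\end{document}
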